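\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sg}{\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\D}{{\cal D}}
\newcommand{\ev}{{\rm ev}}

\begin{document}

\begin{center}
{\bf Time Evolution in Quantum Gravity \\ for Manifolds with Boundary}\\
\vspace{0.4cm}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Baez, Muniain and P\'{\i}riz found, by a formal calculation to first order in time, that the surface term in the gravitational Hamiltonian shifts an open Wilson line along itself. Here we compute the entire time evolution generated by this term, for arbitrary spin networks. When the connection and the two triads are placed at three separate points, every power of the renormalized Hamiltonian has a finite limit, and so does its exponential. The regulating profile enters the limit only through a rescaling of time. At the end of a Wilson line the evolution is governed by a massless Dirac equation in the Lie algebra, and we obtain it explicitly. With the original two-point splitting, the Schr\"odinger equation reduces exactly to a family of finite spin systems, and the evolution tends to the identity as the regulator is removed. In neither case does the shift integrate to a translation. On the Ashtekar--Lewandowski Hilbert space the two-point operator gives a self-adjoint Heisenberg Hamiltonian, whose limit is the numerator of the energy operators of Thiemann and Major.
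\end{abstract}

\subsection*{1 Introduction}

When space has a boundary, the Hamiltonian of general relativity is the sum of a constraint and a surface integral \cite{RT}. Only the surface integral survives on solutions of Einstein's equations. Its quantization therefore offers a notion of time evolution that needs no matter clock.

In Ashtekar's variables \cite{Ash}, with vanishing shift, the Hamiltonian on a space $\Sg$ is
\begin{equation}
H_\Sg=-\frac12\int_\Sg d^3x\,N\epsilon^{ijk}F_{abk}E^a_iE^b_j
+\int_{\pa\Sg}d^2S_a\,N\epsilon^{ijk}A_{bk}E^a_iE^b_j .
\label{classical}
\end{equation}
Baez, Muniain and P\'{\i}riz \cite{BMP} quantized this by setting $E^a_i=\delta/\delta A^i_a$. Following Rovelli and Smolin \cite{RS}, they separated the two derivatives by a distance of order $\ell$ and multiplied by $\ell^2$. The surface term then becomes
\begin{equation}
H_2=\int_{\pa\Sg}d^2S_a(x)\int_\Sg d^3y\,N(x)\,z(x,y)\,
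\epsilon^{ijk}A_{bk}(y)\frac{\delta}{\delta A^i_a(x)}\frac{\delta}{\delta A^j_b(y)},
\label{H2}
\end{equation}
where
\begin{equation}
z(x,y)=\ell^{-1}\rho\big(d(x,y)/\ell\big).
\label{z}
\end{equation}
Here $d$ is the distance in an auxiliary metric extending the one fixed on the boundary, and their profile is $\rho(s)=\pi^{-3/2}e^{-s^2}$. The subscript records that the three fields sit at two points.

They applied $H_2$ once to a spin-$\frac12$ Wilson line ending on $\pa\Sg$, and as $\ell\to0$ they obtained an infinitesimal shift of the line along its tangent. The same operator occurs for gravity coupled to Weyl fermions \cite{MTR}, so they proposed that the endpoints are Weyl particles of an induced boundary theory.

Later work turned to other operators. Thiemann \cite{Thiemann} rewrote the surface term using the Gauss law and obtained an essentially self-adjoint ADM energy. It is positive under a `tangle' assumption, which excludes edges lying in the boundary. Major \cite{Major} replaced the connection in the surface term by holonomies and computed the spectrum of the result. These are the closest earlier results to ours. Both operators are built from the angular momenta at the punctures, and neither contains a shift. Yang and Ma \cite{YM} quantized several other quasilocal energies, and Smolin \cite{Smolin} gave sufficient conditions for positivity. Boundary spinors have since been derived in the classical theory \cite{Wieland}, and model Hamiltonians for them have been postulated \cite{FL}. To our knowledge, however, the Hamiltonian of \cite{BMP} has not been exponentiated, and its relation to the operators of Thiemann and Major has not been established.

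The first-order result does not determine the evolution. A shifted Wilson line contains the connection at its endpoint, exactly where the next functional derivative acts. Thus even the second power of the Hamiltonian must be computed before the regulator is removed, and it need not be finite.

Here we compute all the powers. We do this for $H_2$, and also for the operator $H_3$ in which the connection is split from both derivatives. To define $H_3$, take a profile that vanishes for $s\ge1$, and in eq.\ (\ref{H2}) replace $A_{bk}(y)$ by an average $\bar A_{bk}(x)$. The average may be taken with any probability measure whose support lies at depth greater than $\ell$ and shrinks to $x$ as $\ell\to0$. The three factors then commute, so $H_3$ has no ordering ambiguity.

We shall see that the two operators agree to first order in time, where they give the extension (\ref{first}) of the shift to all spin networks. Beyond first order they differ. The operator $H_3$ generates a finite and nontrivial evolution, eq.\ (\ref{main}), which for a Wilson line takes the explicit form (\ref{line}). The operator $H_2$ is exactly solvable at every $\ell$, eq.\ (\ref{solution}), and its evolution freezes as $\ell\to0$, eq.\ (\ref{freeze}). These are statements about wavefunctions of smooth connections. If the integral over $y$ in $H_2$ is instead taken in the Hilbert space norm, we obtain eq.\ (\ref{magnet}), and from it the numerator of the operators of Thiemann and Major.

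As in \cite{BMP}, the boundary conditions enter only by supplying a metric on $\pa\Sg$. We include the bulk term of eq.\ (\ref{classical}) to first order for all graphs, and to all orders for disjoint Wilson lines with a suitably chosen regulator. For other graphs our results at finite time concern the surface term alone.

\subsection*{2 Hamiltonian Action on Spin Networks}

Let $\Sg$ be a compact region with analytic boundary in an oriented real-analytic Riemannian 3-manifold. We use the metric to regard the lapse $N$ as a smooth real function. Spatial indices refer to a fixed smooth orthonormal frame, which lets us contract indices at different points. The connection $A_b=A_b^k\tau_k$ is smooth and may be complex. We take $\tau_k=-\frac i2\sigma_k$, so that $\epsilon^{ijk}\tau_i\tau_j=\tau_k$.

The profile $\rho$ is real, continuous apart from finitely many jumps, and satisfies $|\rho(s)|\le Ce^{-s^2}$. We take $\ell$ small enough that the jumps of $z$ lie within the injectivity radius, and we put
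\[ c=\int_0^\infty\rho(s)\,ds. \]
The letter $C$ will denote constants independent of $\ell$.

A graph $\Gamma$ is a finite set of oriented, embedded analytic arcs in $\Sg$ that meet only at their endpoints. By subdividing and reorienting, we arrange that each edge lies in $\pa\Sg$, misses $\pa\Sg$, or is a {\it leg}: an edge $e$ that meets $\pa\Sg$ only at its final point $v_e$. We call these points punctures. A {\it network state} on $\Gamma$ is a polynomial $\Psi$ in the entries of the holonomies $U_f$ of its edges, with later points ordered to the left. These are the finite linear combinations of spin networks, with no gauge invariance imposed.

Let $u(p)$ be the unit tangent at $p\in\Gamma$, let $dp$ be arclength, and set
\[ a(p)=A_b(p)u^b(p),\qquad D_j(p)=\frac{\delta}{\delta a^j(p)},\qquad
D_{e,i}=\lim_{p\to v_e}D_i(p), \]
the limit being taken along the leg $e$. As in \cite{BMP}, each leg contributes with weight one to the flux through the boundary, so that
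\[ \int_{\pa\Sg} d^2S_a\,\phi\,\frac{\delta}{\delta A_a^i}=\sum_e\phi(v_e)D_{e,i}. \]
Volume integrals run over the interior of $\Sg$ and do not see edges lying in $\pa\Sg$. Accordingly we put $w_e(p)=0$ on such edges and $w_e(p)=N(v_e)z(v_e,p)$ elsewhere. The precise meaning of our two operators is then
\begin{align}
H_2&=\sum_e\int_\Gamma dp\,w_e(p)\,\epsilon^{ijk}a^k(p)\,D_j(p)D_{e,i},\label{H2graph}\\
H_3&=\sum_e\int_\Gamma dp\,w_e(p)\,\epsilon^{ijk}\bar A_{bk}(v_e)u^b(p)\,D_j(p)D_{e,i}.\label{H3graph}
\end{align}

For functions of a group element $U$ we use the standard operators
\[ L_i\Psi=-i\frac{d}{ds}\Psi(e^{s\tau_i}U)\Big|_{s=0},\qquad
R_i\Psi=i\frac{d}{ds}\Psi(Ue^{s\tau_i})\Big|_{s=0}. \]
These are two commuting sets of angular momenta, Hermitian for Haar measure on ${\rm SU}(2)$. Their sum generates conjugation, so $(L_i+R_i)\Psi$ vanishes at $U=1$. On a network state, $D_i(p)$ inserts $\tau_i$ into a holonomy at $p$. It therefore tends to $iL_{f,i}$ at the final point of an edge $f$, and to $-iR_{f,i}$ at the initial point. We write $J_v=\sum_{v_e=v}L_e$ for the total angular momentum of the legs at $v$.

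We now compute the limit of the Hamiltonian on a network state, with the result appearing in eq.\ (\ref{first}). The length of $\Gamma$ inside any ball of radius $r$ is at most $Cr$. Hence
\begin{equation}
\int_\Gamma dp\,|z(x,p)|\le C
\label{mass}
\end{equation}
uniformly in $x$, and the part of this integral outside any neighborhood of $x$ tends to zero.

Consider first the point-split bulk term,
\[ -\frac12\int dp\int dp'\,N(p)z(p,p')\,\epsilon^{ijk}F_{abk}(p)\,u^a(p)u^b(p')\,D_i(p)D_j(p')\Psi . \]
The second derivative of $\Psi$ is bounded. If $p$ is not a vertex, $F_{abk}(p)u^a(p)u^b(p')$ tends to zero as $p'\to p$, by antisymmetry. Thus the inner integral is bounded and tends to zero for almost every $p$. By dominated convergence the bulk term vanishes in the limit, whether or not the graph has intersections.

In the surface term only the legs at $v_e$ contribute to the limit of the integral over $p$. On such a leg the ratio of $d(v_e,p)$ to arclength is bounded below and tends to $1$ at $v_e$. Rescaling arclength by $\ell$ shows that $z(v_e,p)\,dp$ tends to $c$ times a point mass at the end of the leg. Write $u_e$ and $a_e$ for the values of $u$ and $a$ at the end of $e$. Both $H_2\Psi$ and $H_3\Psi$ then tend to
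\[ -c\sum_eN(v_e)\,\epsilon^{ijk}a_e^k\,L_{e,j}J_{v_e,i}\Psi . \]
For a leg at $v$ the commutation relations give
\[ [J_v^2,L_{e,k}]=2L_{e,k}-2i\epsilon^{ijk}L_{e,j}J_{v,i}. \]
Treating the $a_e^k$ as numbers, we conclude that {\it on every network state and every smooth connection, the full regulated Hamiltonian converges to}
\begin{equation}
H^{ren}=c\sum_vN(v)\Big(P_v-\frac12[J_v^2,P_v]\Big),\qquad
P_v=i\sum_{v_e=v}a_e^kL_{e,k}.
\label{first}
\end{equation}

The operator $P_v$ prolongs each leg at $v$ along its tangent. If there is only one leg, of any spin, the commutator vanishes and we have a pure shift. In general, if $\Psi$ has total spin $J$ at $v$, the parts of $P_v\Psi$ with spins $J-1$, $J$ and $J+1$ receive the weights $J+1$, $1$ and $-J$.

For a spin-$\frac12$ Wilson line $U$ from $\gamma_0$ to $\gamma_1$, with $a$ measured along the line, eq.\ (\ref{first}) gives
\[ H^{ren}U=cN(\gamma_1)\,a(\gamma_1)U+cN(\gamma_0)\,U a(\gamma_0). \]
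This is the result of \cite{BMP}, with two differences. That paper weights each end by $1/|n\cdot\dot\gamma|$, where $n$ is the unit normal, whereas the integral of its Gaussian along the line is $1/(2\pi|\dot\gamma|)$ at any angle of incidence. It also uses Hermitian Pauli matrices in the holonomy, which produces an overall imaginary constant. For this reason we shall discuss complex as well as real times.

In one case the bulk term can be dropped exactly. Call $\Gamma$ {\it aligned} if all its edges are tangent to the first frame vector. Parallel chords in a Euclidean ball are aligned for a constant frame. Any family of disjoint embedded Wilson lines is aligned for some frame, since we may rotate the frame within contractible neighborhoods of the lines. For an aligned graph, every functional generated by $H_2$ or $H_3$ depends only on the component $A_1$. Since $F_{11}=0$, the regulated bulk term annihilates such functionals for every lapse and every $\ell$. This is the antisymmetry argument of Jacobson and Smolin \cite{JS}. For aligned graphs, then, the evolutions found below are those of the full Hamiltonian.

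\subsection*{3 Time Evolution with Three-Point Splitting}

We next compute $e^{-itH_3}\Psi$, defined by its power series. The derivatives in $H_3$ act within a distance $\ell$ of the boundary, so they treat $\bar A$ as a constant. Our plan is to trade them for derivatives in finitely many auxiliary variables.

Take $\ell$ so small that the balls of radius $\ell$ about the punctures are disjoint, and meet the part of $\Gamma$ interior to $\Sg$ only in terminal segments of legs. At each puncture $v$ introduce $g_v\in{\rm SU}(2)$ and nine complex numbers $\eta^j_{vb}$, and write $\eta_{vb}=\eta_{vb}^j\tau_j$. Define $\Phi_\ell(g,\eta;A)$ by evaluating $\Psi$ after two changes on every leg at $v$. We add $z(v,p)u^b(p)\eta_{vb}$ to $a(p)$, and we multiply the resulting holonomy on the left by $g_v$.

Let $L_v$ and $R_v$ act on $g_v$. By construction, $\Theta=\Phi_\ell$ satisfies
\begin{equation}
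\int dp\,z(v,p)u^b(p)D_j(p)\,\Theta=\frac{\pa\Theta}{\pa\eta^j_{vb}},\qquad
\sum_{v_e=v}D_{e,i}\,\Theta=-iR_{v,i}\Theta ,
\label{relations}
\end{equation}
where the integral runs over the legs at $v$. Every operator in these relations commutes with the $L_{v}$, with the $\pa/\pa\eta$, and with multiplication by $\bar A$. The relations are therefore preserved by
\[ \D_\ell=i\sum_vN(v)\,\epsilon^{ijk}\bar A_{bk}(v)\,L_{v,i}\frac{\pa}{\pa\eta^j_{vb}} . \]
Let a vertical bar denote evaluation at $g=1$, $\eta=0$. Since $-R_v\Theta=L_v\Theta$ at $g=1$, eqs.\ (\ref{H3graph}) and (\ref{relations}) give $H_3(\Theta|)=(\D_\ell\Theta)|$. By induction,
\begin{equation}
H_3^m\Psi=\big(\D_\ell^m\Phi_\ell\big)\big|\qquad (m\ge0).
\label{powers}
\end{equation}

Now fix $A$ and let $\ell\to0$. On the terminal segment of $e$, the modified connection is $z(v,p)u_e^b\eta_{vb}$ plus a term whose $L^1$ norm is $O(\ell(1+|\eta|))$. The main term points in a fixed direction in the Lie algebra, so its holonomy is an ordinary exponential. Holonomy is uniformly continuous on bounded sets in $L^1$, and $\int_e z\,dp\to c$. Thus $\Phi_\ell$ converges, uniformly for bounded $\eta$, to
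\begin{equation}
\Phi(g,\eta;A)=\Psi\Big(U_e\mapsto g_{v_e}\exp\big(c\,u_e^b\eta_{v_eb}\big)\,U_e\Big).
\label{Phi}
\end{equation}
This is the step at which the shape of the profile drops out.

To sum the series we need a uniform estimate. By eq.\ (\ref{mass}) there is a $\kappa$, independent of $\ell$, with $|\Phi_\ell|\le Ce^{(\kappa-1)|\eta|}$. As functions of $g$, all the $\Phi_\ell$ lie in one finite-dimensional space of bounded spins. Let ${\cal B}$ be the Banach space of entire functions of $\eta$ with values in this space for which
\[ \|\Theta\|=\sup_{g,\eta}\,|\Theta|\,e^{-\kappa|\eta|} \]
is finite. The growth bound and local uniform convergence show that $\Phi_\ell\to\Phi$ in ${\cal B}$. Cauchy's estimate on a circle of radius one shows that each $\pa/\pa\eta^j_{vb}$ has norm at most $e^\kappa$ on ${\cal B}$. Hence $\D_\ell$ is bounded, and converges in operator norm to
\begin{equation}
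\D=i\sum_vN(v)\,\epsilon^{ijk}A_{bk}(v)\,L_{v,i}\frac{\pa}{\pa\eta^j_{vb}} .
\label{D}
\end{equation}
In particular $|H_3^m\Psi(A)|\le C^{m+1}$, and we may pass to the limit in the exponential series.

This gives our main result. {\it For every network state, every smooth connection and every complex $t$,}
\begin{equation}
\lim_{\ell\to0}H_3^m\Psi=\big(\D^m\Phi\big)\big|,\qquad
\lim_{\ell\to0}e^{-itH_3}\Psi=\big(e^{-it\D}\Phi\big)\big| .
\label{main}
\end{equation}
The single factor $\ell^2$ introduced in \cite{BMP} thus renormalizes every order. The limit is independent of the averaging measure, the frame, and the metric away from $\pa\Sg$. It depends on the profile only through $c$, and rescaling $\eta$ shows that $c$ occurs only in the product $ct$.

The Heisenberg picture follows at once. The map $\Psi\mapsto\Phi_\ell$ preserves products, and solutions of eq.\ (\ref{relations}) may be multiplied. So if $O$ is a network state used as an observable, and $\Phi_O$ is its extension (\ref{Phi}), the same argument with a larger $\kappa$ gives
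\[ \lim_{\ell\to0}e^{itH_3}\,O\,e^{-itH_3}\Psi=\big(e^{it\D}\,\Phi_O\,e^{-it\D}\Phi\big)\big| . \]

Let us evaluate eq.\ (\ref{main}) at the final point of a spin-$\frac12$ Wilson line. Here $\Phi=g\,e^\xi U$, with $\xi=c\,u^b\eta_b$. Each application of $iL_i$ inserts $\tau_i$ immediately to the left of $g$. Since derivatives in $\xi$ commute, $\chi(t,\xi)=e^{-it\D}\Phi|_{g=1}$ satisfies
\begin{equation}
i\,\pa_t\chi=cN\,Q\chi,\qquad Q=\epsilon^{ijk}a^k\tau_i\frac{\pa}{\pa\xi^j},\qquad
\chi(0,\xi)=e^\xi U,
\label{dirac}
\end{equation}
with $a$ and $N$ evaluated at the endpoint. For real $a$ along the third axis, $Q=-\frac i2|a|(\sigma_1\pa_2-\sigma_2\pa_1)$. Thus eq.\ (\ref{dirac}) is the massless Dirac equation on the plane in the Lie algebra orthogonal to $a$.

We have $Q^2=a^2\Delta$, where $a^2=-|a|^2/4$ is the matrix square and $\Delta$ is the Laplacian of this plane. On the plane, with $r=|\xi|$,
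\[ e^\xi=\sum_{n\ge0}\frac{(-1)^nr^{2n}}{4^n}\Big(\frac1{(2n)!}+\frac{\xi}{(2n+1)!}\Big), \]
while $\Delta^nr^{2n}=4^n(n!)^2$ and $\Delta^n(r^{2n}\xi)=4^nn!(n+1)!\,\xi$. Together with $Q\xi=a$, these give
\[ Q^{2n}e^\xi\big|_{\xi=0}=(-1)^n\frac{(n!)^2}{(2n)!}\,a^{2n},\qquad
Q^{2n+1}e^\xi\big|_{\xi=0}=(-1)^n\frac{n!(n+1)!}{(2n+1)!}\,a^{2n+1}. \]
Both identities are polynomial in $a$, so they hold for complex $a$ too.

The initial point is treated by reversing the line, using the fact that $U\mapsto U^{-1}$ is linear in the entries of $U$. The terms of $\D$ at the two ends commute. We obtain
\begin{equation}
\lim_{\ell\to0}e^{-itH_3}U=
G\big(-itcN(\gamma_1)a(\gamma_1)\big)\;U\;G\big(-itcN(\gamma_0)a(\gamma_0)\big),
\label{line}
\end{equation}
where $G$ is the entire function
\[ G(x)=\sum_{m\ge0}(-1)^{\lfloor m/2\rfloor}\binom{m}{\lfloor m/2\rfloor}^{-1}\frac{x^m}{m!}
=1+x-\frac{x^2}{4}-\frac{x^3}{18}+\cdots . \]
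For constant $a$, a translation of the endpoints would give $e^x$ in place of $G(x)$. The two agree only to first order.

\subsection*{4 Time Evolution with Two-Point Splitting}

For the original operator $H_2$, the derivatives also act on factors of $A$ produced at earlier stages. We therefore need a space of wavefunctions closed under this process. Let ${\cal F}$ consist of the series
\begin{equation}
\Psi(A)=\sum_{n\ge0}\frac1{n!}\int_{\Gamma^n}d^np\;
\psi_n^{k_1\cdots k_n}(p_1,\dots,p_n)\,a^{k_1}(p_1)\cdots a^{k_n}(p_n)
\label{series}
\end{equation}
with symmetric kernels obeying $|\psi_n|\le M\Lambda^n$ for some $M$ and $\Lambda$. We require $\psi_n$ to be uniformly continuous on each region of $\Gamma^n$ where the points lie on given open edges in a given order. The kernels are determined by $\Psi$, and network states belong to ${\cal F}$ by the Dyson expansion.

Subdivide $\Gamma$ at the jumps of the weights $w_e$. Let $(T_i\psi)^k=-i\epsilon^{ikj}\psi^j$ be the spin-1 matrices, and let $T_m$ act on the $m$th index of a kernel. Writing $p=(p_1,\dots,p_n)$, eq.\ (\ref{H2graph}) becomes
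\begin{equation}
(H_2\psi)_n(p)=-i\sum_e\sum_{m=1}^nw_e(p_m)\,T_{m,i}\,\psi^{\,i}_{n+1}(v_e,p).
\label{hierarchy}
\end{equation}
Here the index $i$ belongs to the argument $v_e$, and an argument $v_e$ always means a limit along $e$. In particular $H_2$ preserves ${\cal F}$.

By a solution of $i\pa_t\Psi_t=H_2\Psi_t$ we mean one for which $M$ and $\Lambda$ are locally uniform in $t$. Such a solution is determined by its initial value, by the iteration familiar from kinetic theory \cite{Lanford}. Indeed, if the initial value is zero, $\mu_n(t)=\sup_{|s|\le t}\sup_p|\psi_n(s,p)|$ obeys $\mu_n(t)\le K n\int_0^t\mu_{n+1}$ for a constant $K$. Iterating $k$ times gives
\[ \mu_n(t)\le\binom{n+k-1}{k}(K\Lambda t)^kM\Lambda^n . \]
This tends to zero as $k\to\infty$ if $K\Lambda t<1$, and the argument can be repeated on successive time intervals.

To solve the equation we decouple the kernels. Let $\Psi$ be a network state with spins at most $j$. Introduce one variable $g_e\in{\rm SU}(2)$ for each leg, and let $W$ be the finite-dimensional space of functions with spin at most $j$ in each $g_e$, with the Haar inner product. For the moment $L_e$ and $R_e$ act on $g_e$, and $\ev$ denotes evaluation at $g=1$.

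Replacing each $U_e$ by $g_eU_e$ in $\Psi$ gives a series (\ref{series}) with kernels $\phi_n(p)\in W\otimes({\mathbb C}^3)^{\otimes n}$. They satisfy $\ev\,\phi_n=\psi_n$ and $|\phi_n|\le M\Lambda^n$, with constants independent of the regulator. An insertion at the end of $U_e$ is an insertion on the right of $g_e$, so
\begin{equation}
\phi_{n+1}(v_e,p)=B_e\phi_n(p),\qquad (B_e\phi)^k=-iR_{e,k}\phi .
\label{compatible}
\end{equation}
On $W\otimes({\mathbb C}^3)^{\otimes n}$ consider the Hermitian matrix
\begin{equation}
h_n(p)=\sum_eL_e\cdot\Big(\sum_{e'}w_e(v_{e'})\,(L_{e'}+R_{e'})+\sum_{m=1}^nw_e(p_m)\,T_m\Big).
\label{gaudin}
\end{equation}
For a single leg this is, up to a Casimir, Gaudin's central spin Hamiltonian \cite{Gaudin}. It has two properties that we need.

First, it respects eq.\ (\ref{compatible}). Let $T_0$ act on the index created by $B_e$. Since $[R_{e,i},R_{e,k}]=i\epsilon^{ikj}R_{e,j}$,
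\[ \big((R_{e,i}+T_{0,i})B_e\phi\big)^k
=-i\big(R_{e,i}R_{e,k}-i\epsilon^{ikj}R_{e,j}\big)\phi=(B_eR_{e,i}\phi)^k . \]
In $h_{n+1}(v_e,p)$ the operators $R_e$ and $T_0$ have the same coefficients, so they occur only through their sum. All the other angular momenta commute with $B_e$. Hence
\[ h_{n+1}(v_e,p)\,B_e=B_e\,h_n(p), \]
and the kernels $e^{-ith_n(p)}\phi_n(p)$ satisfy eq.\ (\ref{compatible}) for all $t$.

Second, it reduces to $H_2$ at $g=1$. In the scalar product $L_e\cdot(L_{e'}+R_{e'})$ the factors may be interchanged, and $\ev\,(L_{e'}+R_{e'})=0$. Thus $\ev\,h_0=0$. For any kernels satisfying eq.\ (\ref{compatible}) we also have
\[ \ev\,L_{e,i}\phi_n(p)=-\ev\,R_{e,i}\phi_n(p)=-i\,\ev\,\phi^{\,i}_{n+1}(v_e,p). \]
Therefore $\ev\,h_n\phi_n$ equals the right side of eq.\ (\ref{hierarchy}), with $\psi=\ev\,\phi$.

The evolved kernels are symmetric, have the required continuity, and obey an exponential bound because $\|h_n\|$ grows at most linearly in $n$. It follows that {\it for every network state and every regulator, the Schr\"odinger equation for $H_2$ has a unique solution $\Psi_t$, with kernels}
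\begin{equation}
\psi_n(t,p)=\ev\;e^{-ith_n(p)}\phi_n(p).
\label{solution}
\end{equation}
The solution is entire in $t$.

We can now remove the regulator. Put $\zeta(p)=\sum_e|w_e(p)|$, so that $\|h_n-h_0\|\le C\sum_m\zeta(p_m)$. For real $t$, unitarity and Duhamel's formula give
\[ \|e^{-ith_n}-e^{-ith_0}\|\le C\sum_{m=1}^n\min\big(1,|t|\zeta(p_m)\big). \]
Since $\ev\,e^{-ith_0}=\ev$, summing the series yields
\[ |\Psi_t(A)-\Psi(A)|\le Ce^{\Lambda\int_\Gamma|a|}\int_\Gamma dp\,|a(p)|\min\big(1,|t|\zeta(p)\big). \]
By the Gaussian bound on $\rho$, the set where $|t|\zeta>\lambda$ has length at most $C\ell\sqrt{\log_+(C|t|/\ell\lambda)}$. Integrating over $0<\lambda<1$, we find that {\it for all real $t$,}
\begin{equation}
|\Psi_t(A)-\Psi(A)|\le C_A\,\ell\,\sqrt{\log\big(2+|t|/\ell\big)} ,
\label{freeze}
\end{equation}
with $C_A$ independent of $t$ and $\ell$. If $\rho$ has compact support the square root may be omitted. Thus the evolution tends to the identity, although its generator tends to $H^{ren}$. Multiplying $H_2$ by any further power of $\ell$ does not change this.

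Complex time does not produce a translation along $\Gamma$ either. Suppose that $a$ vanishes within a distance $r$ of the punctures. On its support $\zeta\le\zeta_0=C\ell^{-1}e^{-r^2/\ell^2}$, while $\|h_0\|\le C/\ell$. There Duhamel's formula gives
\[ \|e^{-ith_n}-e^{-ith_0}\|\le Cn|t|\zeta_0\,e^{C|t|(1/\ell+n\zeta_0)} . \]
Summing again, $\Psi_t(A)\to\Psi(A)$ for each complex $t$. Such connections are dense in the norm $\int_\Gamma|a|$. So a limit of $\Psi_t$ that is continuous in this norm, as any holonomy along $\Gamma$ is, must equal $\Psi$.

The mechanism is easiest to see when each $w_e$ has a constant value $w_{ef}$ on each edge $f$. We return to letting $L_f$ and $R_f$ act on the holonomy $U_f$. The operator $-\int_fdp\,\epsilon^{ijk}a^kD_j$ generates a constant rotation of $a$ on $f$, which conjugates $U_f$, so it equals $i(L_f+R_f)_i$. On network states eq.\ (\ref{H2graph}) is then exactly
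\begin{equation}
H_2=\sum_{e,f}w_{ef}\,L_e\cdot(L_f+R_f).
\label{step}
\end{equation}

Take the sharp profile, equal to $1$ for $s<1$ and $0$ otherwise. An isolated leg contributes $N(L+R)^2/2\ell$, acting on the holonomy $V$ of its terminal segment. For spin $j$ the eigenvalues are $Nk(k+1)/2\ell$, with $k=0,\dots,2j$. For spin $\frac12$, the combination $V+V^{-1}$ has $k=0$ and $V-V^{-1}$ has $k=1$. Since $V=1+\ell a+O(\ell^2)$, one end of a Wilson line evolves by
\begin{equation}
U_t=U+\ell\,\big(e^{-itN/\ell}-1\big)\,aU+O(\ell^2).
\label{jitter}
\end{equation}
The shift is the initial velocity of an oscillation with amplitude $\ell$ and frequency $N/\ell$.

\subsection*{5 Hamiltonian Action on Hilbert Space}

So far all limits have been taken at a fixed smooth connection. We now use the Ashtekar--Lewandowski inner product, which integrates network states against Haar measure on each edge and is independent of the graph used \cite{AL,Baez}.

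The operator (\ref{step}) is Hermitian and preserves the spin of every edge. For the sharp profile, any graph can be subdivided so that eq.\ (\ref{step}) applies. Every network state is therefore a finite sum of eigenvectors, and $H_2$ is essentially self-adjoint on the network states. So the shift (\ref{first}) is a pointwise limit of self-adjoint operators, none of which required us to approximate $A$ by a holonomy.

For a Lipschitz profile, such as the Gaussian, we define the integral over $p$ by Riemann sums. Cut the edges into pieces of length at most $\delta$, replace each $w_e$ on each piece by one of its values there, and call the resulting operator (\ref{step}) $H^\delta$. Thiemann \cite{Thiemann} uses a similar sum, but shrinks the point-splitting before refining the subdivision. We keep $\ell$ fixed, and allow constants to depend on it.

Let $\Psi$ be a network state with spins at most $j$ that is gauge invariant at interior vertices. Then $X=L_{e,i}\Psi$ has the same properties. Suppose that an edge $f$ is cut at $p_1,\dots,p_{n-1}$, has endpoints $p_0$ and $p_n$, and carries the weights $w_1,\dots,w_n$. On $X$, the operator $(L+R)_i$ of the $m$th piece equals $-iD_i(p_m)+iD_i(p_{m-1})$. Summing by parts, the contribution of $f$ is
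\[ (w_nL_{f,i}+w_1R_{f,i})X+i\sum_{m=1}^{n-1}(w_{m+1}-w_m)\,D_i(p_m)X . \]

The vector $D_i(p_m)X$ has norm at most $j\|X\|$. It has spin $1$ under gauge transformations at $p_m$ and spin $0$ at the other cuts. These vectors are therefore mutually orthogonal, and the last sum has squared norm at most
\[ j^2\|X\|^2\sum_m(w_{m+1}-w_m)^2\le C\delta\,\|X\|^2 . \]
Up to errors of order $\delta$, the endpoint terms at an interior vertex add up to a multiple of the Gauss generator, which annihilates $X$. At a puncture $v'$ they add up to $w_e(v')J_{v',i}X$. Hence $\|H^\delta\Psi-H^\circ\Psi\|\le C\delta^{1/2}\|\Psi\|$, where
\begin{equation}
H^\circ=\sum_{v,v'}k(v,v')\,J_v\cdot J_{v'},\qquad
k(x,y)=\frac{N(x)+N(y)}2\,z(x,y).
\label{magnet}
\end{equation}

This is a Heisenberg magnet on the punctures. It is Hermitian on each finite-dimensional space of states of the kind just considered, and preserves that space. It is thus essentially self-adjoint on the network states that are gauge invariant in the interior. Duhamel's formula gives
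\[ \|e^{-itH^\delta}\Psi-e^{-itH^\circ}\Psi\|\le C|t|\,\delta^{1/2}\|\Psi\| . \]

On the other hand, passing to the step weights changes the matrix (\ref{gaudin}) by at most $C(n+1)\delta$. So {\it the same states $e^{-itH^\delta}\Psi$ converge in norm to $e^{-itH^\circ}\Psi$, and at each smooth connection to the solution} (\ref{solution}). These limits can differ because the smooth connections lie in a set of measure zero \cite{MM}.

We can also say exactly when $H^\circ$ is bounded below. If $k$ is a positive semidefinite kernel on $\pa\Sg$, diagonalizing the matrix $k(v,v')$ writes $H^\circ$ as a sum of squares. Otherwise there are points $v$ and integers $n_v$ with $\sum k(v,v')n_vn_{v'}<0$. Attach at each $v$ a loop made of two legs, with different loops disjoint. The $|n_v|$th power of a suitable off-diagonal entry of its holonomy has total spin $|n_v|$ and $J_{v,3}=n_v$. In the product of these states,
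\[ \langle H^\circ\rangle=\sum_{v,v'}k(v,v')\,n_vn_{v'}+\sum_vk(v,v)\,|n_v| , \]
which tends to $-\infty$ as the $n_v$ are scaled up. Thus {\it $H^\circ$ is nonnegative if $k$ is positive semidefinite, and is unbounded below otherwise.} In the asymptotically Minkowskian case of \cite{BMP} we have a Euclidean ball, $N=1$ and a Gaussian kernel, so $H^\circ\ge0$ for every $\ell$.

Finally, $\ell z(v,v')$ tends to $\rho(0)$ if $v=v'$, and to zero otherwise. With one more factor of $\ell$ we therefore have, on each of the states above,
\begin{equation}
\lim_{\ell\to0}\ell H^\circ=\rho(0)\sum_vN(v)\,J_v^2 .
\label{casimir}
\end{equation}
For graphs with no edges in $\pa\Sg$, and up to constants, Thiemann's positive operator is obtained from this by dividing each term by the volume at $v$, and Major's by dividing by the $\frac32$ power of the area.

Our formula needs no tangle assumption, because the integral over $y$ omits edges lying in $\pa\Sg$. If such edges are given a weight $\theta>0$, the same summation by parts replaces $J_v^2$ by $J_v\cdot(J_v+\theta J'_v)$, where $J'_v$ is their total angular momentum at $v$. Major's numerator is the case $\theta=1$. For spins $J'\ge J$ this operator has the eigenvalue $J(J+1)-\theta J(J'+1)$, so it is unbounded below for every $\theta>0$.

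\subsection*{6 Conclusions}

The shift operator of \cite{BMP} is the first term of a finite evolution on all spin networks, provided that the connection is split from both triads. The result has a simple interpretation. Each puncture acquires a frame rotation $g$ and a thin layer $\eta$ of connection, and the generator (\ref{D}) is the classical surface density with the two triads replaced by the momenta of these variables. The normal triad, smeared over a surface, becomes an angular momentum. The other, smeared over a volume, has commuting components. This reflects the dependence of triad commutators on their smearing, analyzed by Ashtekar, Corichi and Zapata \cite{ACZ}.

The analogy with Weyl fermions holds in a limited sense. The spinor at the end of a Wilson line does satisfy a massless Dirac equation, but it propagates in $\eta$ while the puncture stays where it is. With two-point splitting it only oscillates at the scale of the cutoff. Neither splitting moves an endpoint through a finite distance.

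The difference between the shift and the later energy operators can be traced to the Gauss law. A gauge transformation equal to the identity on $\pa\Sg$ can still change $a_e$ through its normal derivative. Since a pointwise limit of invariant functionals is invariant, no regularization that yields the shift can respect all such transformations. In Section 5 the terms violating the Gauss law are precisely the vectors $D_i(p_m)X$. They add coherently at a smooth connection, but in Hilbert space they are orthogonal and their sum tends to zero.

Several questions remain open. We have no inner product on network states that makes the evolution (\ref{main}) unitary: for real $A$ the operator $\D$ is symmetric for the measure $dg\,d\eta$, but $\Phi$ is not square integrable in $\eta$. The inner product of Section 5 does not impose the reality conditions for the chiral connection. For a real connection one has $E=-i\beta\,\delta/\delta A$ with $\beta$ real, and our operators are multiplied by $-\beta^2$. Our positivity statement should thus be read as saying that the surface term has a definite sign, and it makes no use of the Hamiltonian constraint. Finally, the two splittings give different dynamics despite their agreement at first order. Choosing between them will require further input, such as the commutators of the surface term with the bulk constraints.

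\end{document}
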